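# A short proof of exponential mixing for the two-dimensional stochastic Navier–Stokes equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Bricmont, Kupiainen and Lefevere: the 2D Navier–Stokes equation with white noise on sufficiently many low modes mixes exponentially, for observables that are merely measurable in the low modes and Hölder in the high ones. We steer one solution towards another. The laws of the steered solution form an approximate orbit of the Markov semigroup, whose total variation errors sum to less than 1. Telescoping gives a scalar renewal inequality, which is solved by induction. The proof uses no expansion, no coupling construction and no Harris-type theorem.

## 1. The theorem

Let $H$ be the space of real mean-zero functions in $L^2((\mathbb R/2\pi\mathbb Z)^2)$, with norm $\|\omega\|^2=\sum_{k\ne0}|\omega_k|^2$. Let $u(\omega)$ be the mean-zero divergence-free vector field with curl $\omega$, and put

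$$B(v,w)=u(v)\cdot\nabla w,\qquad G(\omega)=\Delta\omega-B(\omega,\omega).$$

Fix $N\ge1$. Let $\Pi$ be the orthogonal projection onto the span $H_s$ of the modes $0<|k|^2\le N$. Let $\Pi^\perp=I-\Pi$ and $H_l=\Pi^\perp H$. With the viscosity scaled to 1, the vorticity equation is

$$d\omega=G(\omega)\,dt+db. \tag{1}$$

Here $b$ is a Brownian motion in $H_s$ whose covariance $\gamma$ multiplies the $k$-th mode by $\gamma_k$. With $k$ ranging over $0<|k|^2\le N$, set

$$R=\sum\gamma_k,\qquad \rho=\min\gamma_k,\qquad \gamma_{\max}=\max\gamma_k .$$

For a Borel function $\phi$ on $H$ and $0<\alpha\le1$, define

$$\|\phi\|_\alpha=\sup|\phi|+\sup_{\Pi x=\Pi y,\ x\ne y}\frac{|\phi(x)-\phi(y)|}{\|x-y\|^\alpha}.$$

This norm requires no continuity in the low modes.

**Theorem.** *Assume that $\rho>0$ and*

$$N\ge2\gamma_{\max},\qquad N^2\ge 2R. \tag{2}$$

*Then (1) defines a Markov process on $H$, and its semigroup $P_t$ has a unique invariant probability measure $\mu$. There are $C,m>0$, depending only on $N,R,\rho,\alpha$, such that*

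$$|P_t\phi(x)-\mu(\phi)|\le C\,(1+\|x\|)\,\|\phi\|_\alpha\,e^{-mt} \tag{3}$$

*for all $x\in H$, all $t\ge0$ and all Borel $\phi$ with $\|\phi\|_\alpha<\infty$.*

This contains the main theorem of [BKL]. There $N=\kappa R$ for a sufficiently large absolute constant $\kappa$, and (2) holds for every $\kappa\ge2$ because $N^2\ge N\ge 2R\ge2\gamma_{\max}$. The observables there are $\phi(\omega)=1_E(\Pi\omega)F(\Pi^\perp\omega)$, with $E\subset H_s$ Borel and $F$ bounded and $\alpha$-Hölder on $H_l$. For these, $\|\phi\|_\alpha$ is at most the Hölder norm of $F$.

## 2. Earlier proofs, and what is new

Bricmont, Kupiainen and Lefevere [BKL] proved the theorem by a high-temperature expansion, starting from a reduction due to Kuksin and Shirikyan [KS1]. E, Mattingly and Sinai [EMS] obtained uniqueness of the invariant measure at the same time.

Mattingly [M] and Kuksin and Shirikyan [KS2] then proved exponential mixing by coupling; see also Hairer [H]. These proofs construct a coupling on path space and analyse successive attempts to couple. Mattingly's coupling makes the low modes agree exactly, which is what the factor $1_E$ calls for. Hairer and Mattingly [HM1] obtained a Wasserstein spectral gap, even for much more degenerate noise, where Malliavin calculus is used.

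The simplest earlier route that I know is that of Butkovsky, Kulik and Scheutzow [BKS]. It has five steps.

1. Prove energy, Foias–Prodi and Girsanov estimates for a controlled solution.
2. Make these estimates proportional to a premetric that the controlled dynamics contracts, for all pairs of initial data.
3. Convert the controlled pair into a true coupling, using the coupling and gluing lemmas.
4. Build a distance-like function $d$, and show that it is contracting and that the level sets of a Lyapunov function are $d$-small.
5. Apply the weak Harris theorem of Hairer, Mattingly and Scheutzow [HMS, Theorem 4.8], which remains a standard tool; see for example [LL].

The outcome is Wasserstein convergence, which does not by itself cover the factor $1_E$.

**What is new.** We replace steps 2–5 by Lemma 1 below, whose proof is a telescoping sum and an induction. I have not found this lemma in the literature. It brings two further savings.

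- Step 1 is needed only on one fixed ball, and the estimates need not improve as the initial data approach each other.
- No regularity of $P_t\phi$ has to be propagated. The regularity of $\phi$ is used once, at two points with the same low modes, so the factor $1_E$ costs nothing.

The explicit condition (2) and the linear prefactor in (3) are by-products.

**What is borrowed.** Slaving the high modes to the low ones goes back to Foias and Prodi [FP]. Steering the low modes and paying for it with Girsanov's theorem comes from [EMS, M, H]. Lemma 2 is a variant of the Girsanov bounds in [BKS]. The weight $1+\beta V(x)+\beta V(y)$ comes from Hairer and Mattingly's proof of the classical Harris theorem [HM2]. The telescoping identity is the discrete Duhamel formula.

We use only textbook results without proof: Sobolev inequalities and energy estimates for the linear heat equation [T], Itô's formula and Girsanov's theorem [KaS], and the Krylov–Bogoliubov theorem [DZ].

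## 3. The renewal lemma

For probability measures write $d_{TV}(\nu,\nu')=\sup_\Gamma|\nu(\Gamma)-\nu'(\Gamma)|$. This is the common mass of the positive and negative parts of $\nu-\nu'$.

**Lemma 1.** *Let $P$ be a Markov kernel on a measurable space. Let $V\ge0$ be a measurable function with $PV\le V/2+r/8$ for some $r>0$. Let $K\ge1$ and $0<\vartheta<1$, and let the numbers $0\le\varepsilon_n\le K\vartheta^n$ satisfy*

$$\sum_{n\ge1}\varepsilon_n<1 .$$

*Let $\phi$ be measurable with $|\phi|\le1$. Suppose that, whenever $V(x)+V(y)\le r$, there are probability measures $\nu_0=\delta_y,\nu_1,\nu_2,\dots$ such that for all $n\ge1$:*

- (a) $\ |P^n\phi(x)-\nu_n(\phi)|\le K\vartheta^n$;
- (b) $\ d_{TV}(\nu_n,\nu_{n-1}P)\le\varepsilon_n$;
- (c) $\ (\nu_n+\nu_{n-1}P)(V^2)\le K$.

*Then there are $A<\infty$ and $\lambda\in(0,1)$, depending only on $r,K,\vartheta,(\varepsilon_n)$, such that for all $x,y$ and $n\ge0$,*

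$$|P^n\phi(x)-P^n\phi(y)|\le A\lambda^n\,(1+V(x)+V(y)).$$

**Proof.** Choose $\beta\in(0,1]$ so small that the numbers $q_j=\varepsilon_j+\beta\sqrt{2K\varepsilon_j}$ have sum less than 1. Put

$$D_n=\sup_{x,y}\frac{|P^n\phi(x)-P^n\phi(y)|}{1+\beta V(x)+\beta V(y)}\le2 .$$

Fix $n\ge1$ and $x,y$, and write $U=V(x)+V(y)$.

*Suppose $U>r$.* Integrating the definition of $D_{n-1}$ against $P(x,\cdot)\otimes P(y,\cdot)$ gives

$$|P^n\phi(x)-P^n\phi(y)|\le D_{n-1}\bigl(1+\tfrac34\beta U\bigr)\le\theta D_{n-1}(1+\beta U),\qquad \theta=\frac{1+\frac34\beta r}{1+\beta r}<1 .$$

*Suppose $U\le r$.* Let $e_j=\nu_j-\nu_{j-1}P$. Telescoping gives

$$\nu_n(\phi)-P^n\phi(y)=\sum_{j=1}^n e_j(P^{n-j}\phi). \tag{4}$$

By (b), the parts $e_j^\pm$ have the same mass $p_j\le\varepsilon_j$. Since $|e_j|\le\nu_j+\nu_{j-1}P$, Cauchy–Schwarz and (c) give $|e_j|(V)\le\sqrt{2K\varepsilon_j}$. If $p_j>0$, integrate the definition of $D_{n-j}$ against $e_j^+\otimes e_j^-/p_j$. This gives

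$$|e_j(P^{n-j}\phi)|\le\bigl(p_j+\beta|e_j|(V)\bigr)D_{n-j}\le q_jD_{n-j},$$

which also holds trivially if $p_j=0$.

Combining the two cases, and using (a) and (4) in the second, we obtain the renewal inequality

$$D_n\le\max\Bigl\{\theta D_{n-1},\ K\vartheta^n+\sum_{j=1}^nq_jD_{n-j}\Bigr\}. \tag{5}$$

The $q_j$ decay exponentially and have sum less than 1. So there is $\lambda\in[\max(\theta,\vartheta),1)$ with $q:=\sum_j q_j\lambda^{-j}<1$. Put $A=2K/(1-q)$. Then $D_0\le A$ and $K+qA\le A$, so (5) gives $D_n\le A\lambda^n$ by induction. ∎

## 4. Standard facts about the equation

In Sections 4 and 5, $C$ denotes constants that depend only on $N$ and $R$.

### The nonlinearity

We have $\|u(v)\|\le\|v\|\le\|\nabla v\|$. Incompressibility gives $(B(v,w),w')=-(B(v,w'),w)$, and in particular $(B(v,w),w)=0$. All norms on $H_s$ are equivalent, so for $f\in H_s$,

$$\|B(f,w)\|\le C\|f\|\|\nabla w\|,\qquad \|B(v,f)\|\le C\|v\|\|f\|,\qquad \|\Pi B(v,w)\|\le C\|v\|\|w\| . \tag{6}$$

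The third bound follows from the second by duality.

For $s\ge1$, at most $(2\sqrt s+1)^2-1\le8s$ nonzero lattice points satisfy $|k|^2\le s$. Hence $\sum_{|k|^2>N}|k|^{-4}\le\int_N^\infty 2s^{-3}\cdot 8s\,ds=16/N$. By Cauchy–Schwarz,

$$\|u(\ell)\|_\infty\le\frac1{2\pi}\sum_{|k|^2>N}\frac{|\ell_k|}{|k|}\le\frac{2}{\pi\sqrt N}\,\|\nabla\ell\|\qquad(\ell\in H_l). \tag{7}$$

### Solutions

Let $J$ be $I$ or $\Pi^\perp$, and let $g$ be a continuous path in $H_s$. Then

$$\dot v=JG(v+g),\qquad v(0)=v_0\in JH, \tag{8}$$

has a unique solution in $\mathcal X_\tau=C([0,\tau];H)\cap L^2(0,\tau;H^1)$ for every $\tau$. It depends continuously on $v_0$ and $g|_{[0,\tau]}$.

Here is the usual argument. For $f\in L^2(0,\tau;H^{-1})$, the heat equation $\dot v=\Delta v+f$ has a unique solution in $\mathcal X_\tau$. It satisfies $\|v\|_{\mathcal X_\tau}\le C(\|v_0\|+\|f\|_{L^2H^{-1}})$ and the energy identity $\frac d{dt}\|v\|^2=2(\dot v,v)$. The Sobolev and Ladyzhenskaya inequalities give

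$$\|B(v,w)\|_{H^{-1}}\le\|u(v)\|_{L^4}\|w\|_{L^4}\le C\|v\|\,\|w\|^{1/2}\|\nabla w\|^{1/2},$$

so $\|B(v,w)\|_{L^2H^{-1}}\le C\tau^{1/4}\|v\|_{\mathcal X_\tau}\|w\|_{\mathcal X_\tau}$. The contraction principle therefore gives a unique local solution, continuous in the data, for a time depending only on bounds for $\|v_0\|$ and $\sup\|g\|$. This solution is global, because on bounded time intervals (6) gives

$$\tfrac12\tfrac d{dt}\|v\|^2+\|\nabla v\|^2=(\Delta g-B(v+g,g),v)\le C_g(1+\|v\|^2).$$

Take $J=I$, $v_0=x$ and $g_0=0$, and write $S_t(x,g)=v_t+g_t$. Then $X_t=S_t(x,b)$ is the solution of (1) starting at $x$. Uniqueness gives $X_{t+s}=S_s(X_t,b_{t+\cdot}-b_t)$, so $X$ is a Markov process. Continuity in $x$ shows that $P_t$ is Feller.

### Moments

Apply Itô's formula to $\|\Pi X\|^2$ and the energy identity to $\|\Pi^\perp X\|^2$, and add:

$$\|X_t\|^2+2\int_0^t\|\nabla X\|^2ds=\|x\|^2+Rt+M_t,\qquad M_t=2\int_0^t(X,db). \tag{9}$$

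Localization and Fatou's lemma, applied to (9) and to the corresponding formula for $e^{2t}\|X_t\|^2$, give

$$2\,\mathbb E\int_0^t\|\nabla X\|^2ds\le\|x\|^2+Rt,\qquad \mathbb E\|X_t\|^2\le e^{-2t}\|x\|^2+R/2. \tag{10}$$

Define

$$\mathcal E_t=\exp\Bigl(\frac1N\|X_t\|^2+\frac1N\int_0^t\|\nabla X\|^2ds\Bigr)\ge1 .$$

By (2), $\langle M\rangle_t\le4\gamma_{\max}\int_0^t\|X\|^2ds\le2N\int_0^t\|\nabla X\|^2ds$. So (9) gives

$$\mathcal E_t\le e^{(\|x\|^2+Rt)/N}\exp\Bigl(\frac{M_t}{N}-\frac{\langle M\rangle_t}{2N^2}\Bigr).$$

The last factor is a positive local martingale starting at 1, so its mean is at most 1. Since $R/N\le N/2$ by (2),

$$\mathbb E\,\mathcal E_t\le e^{\|x\|^2/N}\,e^{Nt/2}. \tag{11}$$

### The cost of a control

**Lemma 2.** *Let $Y$ be an adapted solution of*

$$dY=G(Y)\,dt+h\,dt+db, \tag{12}$$

*where $h$ is progressively measurable with values in $H_s$. Suppose that $I_t=\mathbb E\int_t^\infty\|\gamma^{-1/2}h\|^2ds$ is finite. Then for every $T>0$,*

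$$d_{TV}\bigl(\operatorname{Law}Y_{t+T},\ (\operatorname{Law}Y_t)P_T\bigr)\le1-\exp\bigl(-\sqrt{I_t}-I_t/2\bigr).$$

**Proof.** Shifting time and the filtration, we may take $t=0$, with $Y_0$ random. Then $Y_T=S_T(Y_0,\tilde b)$, where $\tilde b=b+\int_0^\cdot h\,ds$. Suppose first that $\int_0^T\|h\|^2ds$ is bounded by a constant, and put

$$Z=\exp\Bigl(-\int_0^T(\gamma^{-1}h,db)-\frac12\int_0^T\|\gamma^{-1/2}h\|^2ds\Bigr).$$

By Girsanov's theorem, under the probability measure $Z\,d\mathbb P$ the law of $Y_0$ is unchanged, and $\tilde b$ is a Brownian motion on $[0,T]$ with covariance $\gamma$, independent of $Y_0$. Under this measure $Y_T$ therefore has law $(\operatorname{Law}Y_0)P_T$. By Jensen's inequality, the distance in question is at most

$$\mathbb E(1-Z)_+\le1-\mathbb E\,e^{-|\log Z|}\le1-e^{-\mathbb E|\log Z|}.$$

The Itô isometry gives $\mathbb E|\log Z|\le\sqrt{I_0}+I_0/2$.

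In general, switch $h$ off when $\int_0^\cdot\|h\|^2ds$ reaches $n$. This does not increase $I_0$, and it changes $Y_T$ only on an event whose probability tends to 0 as $n\to\infty$. ∎

## 5. Steering one solution towards another

Put $r=8\sqrt R$.

**Lemma 3.** *Let $\|x\|+\|y\|\le r$, and let $X$ solve (1) with $X_0=x$. There are a progressively measurable $H_s$-valued process $h$ and an adapted solution $Y$ of (12) with $Y_0=y$ such that*

$$\Pi Y_t=\Pi X_t\quad(t\ge1),\qquad\quad \mathbb E\|Y_t-X_t\|^2+\mathbb E\|h_t\|^2\le Ce^{-t/2}\quad(t\ge0).$$

**Proof.** Let $\sigma_t=(1-t)_+\,\Pi(y-x)$. Prescribe the low modes of $Y$ by $\Pi Y=\Pi X+\sigma$. Let its high modes solve (8) with $J=\Pi^\perp$, $g=\Pi X+\sigma$ and $v_0=\Pi^\perp y$. Then $Y$ is adapted and $Y_0=y$.

Write $z=Y-X=\sigma+\ell$ with $\ell\in H_l$, and note that $B(Y,Y)-B(X,X)=B(z,X)+B(Y,z)$. By construction, $Y$ solves (12) with

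$$h=\dot\sigma+\Pi G(X)-\Pi G(Y)=\dot\sigma-\Delta\sigma+\Pi\bigl(B(z,X)+B(Y,z)\bigr). \tag{13}$$

The high modes satisfy $\dot\ell=\Delta\ell-\Pi^\perp\bigl(B(z,X)+B(Y,z)\bigr)$. Use $(B(Y,\ell),\ell)=0$, the bounds (6) and (7), and $\|\sigma_t\|\le r1_{t\le1}$. We get

$$
\begin{aligned}
\frac d{dt}\|\ell\|^2+2\|\nabla\ell\|^2&=-2\bigl(B(\ell,X)+B(\sigma,X)+B(Y,\sigma),\,\ell\bigr)\\
&\le\frac4{\pi\sqrt N}\|\nabla\ell\|\|\nabla X\|\|\ell\|+C1_{t\le1}\bigl(\|\nabla X\|+1+\|\ell\|\bigr)\|\ell\| .
\end{aligned}
$$

By Young's inequality, the first term on the right is at most $\|\nabla\ell\|^2+\frac4{\pi^2N}\|\nabla X\|^2\|\ell\|^2$. Since $4/\pi^2<1/2$, we also have

$$C\|\nabla X\|\|\ell\|\le\Bigl(\frac12-\frac4{\pi^2}\Bigr)\frac1N\|\nabla X\|^2\|\ell\|^2+C'.$$

Together with $\|\nabla\ell\|^2\ge N\|\ell\|^2$, these bounds give

$$\frac d{dt}\|\ell\|^2\le\Bigl(-N+\frac1{2N}\|\nabla X\|^2\Bigr)\|\ell\|^2+C1_{t\le1}\bigl(1+\|\ell\|^2\bigr).$$

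Gronwall's inequality gives $\|\ell_t\|^2\le Ce^{-Nt}\mathcal E_t^{1/2}$. Since $\sigma$ is bounded and vanishes after time 1, it follows that

$$\|z_t\|^2\le Ce^{-Nt}\mathcal E_t^{1/2}\le Ce^{-Nt}\mathcal E_t .$$

Also $\|X_t\|^2\le2N\mathcal E_t^{1/2}$. Hence (13) and (6) give

$$\|h_t\|^2\le C1_{t\le1}+C\|z_t\|^2\bigl(\|X_t\|^2+\|z_t\|^2\bigr)\le Ce^{-Nt}\mathcal E_t .$$

By (11), both $\mathbb E\|z_t\|^2$ and $\mathbb E\|h_t\|^2$ are at most $Ce^{-Nt/2}\le Ce^{-t/2}$. ∎

## 6. Proof of the theorem

The Markov property was shown in Section 4. Assume $\|\phi\|_\alpha\le1$. We apply Lemma 1 with $P=P_T$, $V(x)=\|x\|$ and $r=8\sqrt R$, where $T\ge1$ is chosen below. By (10), $P_TV\le V/2+r/8$.

Given $\|x\|+\|y\|\le r$, take $Y$ from Lemma 3 and put $\nu_n=\operatorname{Law}Y_{nT}$.

*Condition (b).* Lemma 3 gives $I_t\le C\rho^{-1}e^{-t/2}$. Thus $\sqrt{I_t}+I_t/2\le Le^{-t/4}$, where $L=L(N,R,\rho)$ does not depend on $T$. By Lemma 2, condition (b) holds with

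$$\varepsilon_n=1-\exp\bigl(-Le^{-(n-1)T/4}\bigr)\le Le^{-(n-1)T/4}.$$

The first error is $\varepsilon_1=1-e^{-L}$ for every $T$. We may therefore fix $T=T(L)\ge1$ so large that

$$\sum_{n\ge1}\varepsilon_n\le1-e^{-L}+\frac{L}{e^{T/4}-1}<1 .$$

*Condition (a).* For $n\ge1$, the points $X_{nT}$ and $Y_{nT}$ have the same low modes. So Lemma 3 gives

$$|P_{nT}\phi(x)-\nu_n(\phi)|\le\mathbb E\|X_{nT}-Y_{nT}\|^\alpha\le Ce^{-\alpha nT/4}.$$

*Condition (c).* By (10) and Lemma 3, $\sup_t\mathbb E\|Y_t\|^2\le C$. Also $P_T(V^2)\le V^2+R/2$ by (10).

Lemma 1 thus applies with $\vartheta=e^{-\alpha T/4}$ and some $K=K(N,R,\rho)$. For all $x,y\in H$ and $n\ge0$ we obtain

$$|P_{nT}\phi(x)-P_{nT}\phi(y)|\le A\lambda^n(1+\|x\|+\|y\|), \tag{14}$$

where $A$ and $\lambda<1$ depend only on $N,R,\rho,\alpha$.

*Existence of $\mu$.* By (10), the mean of $\|\nabla\omega\|^2$ under $t^{-1}\int_0^tP_s(0,\cdot)\,ds$ is at most $R/2$. Since $H^1$ embeds compactly in $H$, these averages are tight. The Krylov–Bogoliubov theorem says that, for a Feller semigroup, any weak limit point $\mu$ of such averages as $t\to\infty$ is invariant. By lower semicontinuity, $\mu(V^2)\le R/2$.

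*Mixing.* Write $t=nT+s$ with $0\le s<T$, and integrate (14) against $P_s(x,\cdot)\otimes\mu$. Using invariance and (10), we get

$$|P_t\phi(x)-\mu(\phi)|\le A\lambda^n\bigl(1+\|x\|+2\sqrt R\bigr).$$

This is (3) with $m=T^{-1}\log(1/\lambda)$.

*Uniqueness.* Let $\mu'$ be any invariant probability measure, and let $\phi$ be bounded and Lipschitz. By (3) and dominated convergence, $\mu'(\phi)=\mu'(P_t\phi)\to\mu(\phi)$ as $t\to\infty$. Hence $\mu'=\mu$. ∎

## References

[BKL] J. Bricmont, A. Kupiainen, R. Lefevere, Exponential mixing of the 2D stochastic Navier–Stokes dynamics, *Comm. Math. Phys.* 230 (2002), 87–132; arXiv:math-ph/0010028.

[BKS] O. Butkovsky, A. Kulik, M. Scheutzow, Generalized couplings and ergodic rates for SPDEs and other Markov models, *Ann. Appl. Probab.* 30 (2020), 1–39.

[DZ] G. Da Prato, J. Zabczyk, *Ergodicity for Infinite Dimensional Systems*, Cambridge University Press, 1996.

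[EMS] W. E, J. C. Mattingly, Ya. Sinai, Gibbsian dynamics and ergodicity for the stochastically forced Navier–Stokes equation, *Comm. Math. Phys.* 224 (2001), 83–106.

[FP] C. Foias, G. Prodi, Sur le comportement global des solutions non-stationnaires des équations de Navier–Stokes en dimension 2, *Rend. Sem. Mat. Univ. Padova* 39 (1967), 1–34.

[H] M. Hairer, Exponential mixing properties of stochastic PDEs through asymptotic coupling, *Probab. Theory Related Fields* 124 (2002), 345–380.

[HM1] M. Hairer, J. C. Mattingly, Spectral gaps in Wasserstein distances and the 2D stochastic Navier–Stokes equations, *Ann. Probab.* 36 (2008), 2050–2091.

[HM2] M. Hairer, J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, in *Seminar on Stochastic Analysis, Random Fields and Applications VI*, Birkhäuser, 2011, 109–117.

[HMS] M. Hairer, J. C. Mattingly, M. Scheutzow, Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations, *Probab. Theory Related Fields* 149 (2011), 223–259.

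[KaS] I. Karatzas, S. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991.

[KS1] S. Kuksin, A. Shirikyan, Stochastic dissipative PDE's and Gibbs measures, *Comm. Math. Phys.* 213 (2000), 291–330.

[KS2] S. Kuksin, A. Shirikyan, Coupling approach to white-forced nonlinear PDEs, *J. Math. Pures Appl.* 81 (2002), 567–602.

[LL] R. Liu, K. Lu, Spectral gap for the three-dimensional damped cubic wave equation with degenerate noise, arXiv:2608.28459 (2026).

[M] J. C. Mattingly, Exponential convergence for the stochastically forced Navier–Stokes equations and other partially dissipative dynamics, *Comm. Math. Phys.* 230 (2002), 421–462.

[T] R. Temam, *Navier–Stokes Equations: Theory and Numerical Analysis*, North-Holland, 1979.
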